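\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hcap}{hcap}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Radial conformal restriction with spiral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
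\maketitle

\begin{abstract}
We classify radial conformal restriction measures without assuming mirror symmetry. The two exponents found by Wu are joined by a third one, which measures rotation around the interior point, and we determine exactly which triples occur. The classification extends to every central charge $c\in[0,1]$, and to $c<0$ for locally connected sets.
\end{abstract}

\section{Introduction}

Radial restriction measures were studied by Wu \cite{Wu15}, following the chordal theory of Lawler, Schramm and Werner \cite{LSW03}. The two-parameter family of \cite{Wu15} turns out to consist of exactly those measures that are invariant under complex conjugation. The purpose of this paper is to find all the others.

We begin with the definition and the main result. Let $\U$ be the unit disc.
\begin{itemize}
\item $\Omega$ is the set of compact connected $K\subset\ov\U$ such that $\C\setminus K$ is connected, $0\in K$ and $K\cap\partial\U=\{1\}$. It carries the Borel $\sigma$-field of the Hausdorff metric.
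\item $\LA$ is the set of compact $A=\ov{A\cap\U}$ such that $0,1\notin A$ and $\U\setminus A$ is a simply connected domain. We write $\Phi_A:\U\setminus A\to\U$ for the conformal map fixing $0$ and $1$.
\end{itemize}
A law $\PP$ on $\Omega$ is a \emph{radial restriction measure} if, for every $A\in\LA$, the event $\{K\cap A=\emptyset\}$ has positive probability and, given this event, $\Phi_A(K)$ has law $\PP$.

The derivative $\Phi_A'(0)$ is a complex number. Let $\Theta(A)$ be its argument, defined as the value at $0$ of the branch of $\arg(\Phi_A(z)/z)$ on $\U\setminus A$ that vanishes at $1$. Set
\[\chi_{\alpha,\beta,\gamma}(A)=|\Phi_A'(0)|^{\alpha}\,\Phi_A'(1)^{\beta}\,e^{\gamma\Theta(A)}.\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item (Characterization). For every radial restriction measure there is a unique $(\alpha,\beta,\gamma)\in\R^3$ such that
\[\PP[K\cap A=\emptyset]=\chi_{\alpha,\beta,\gamma}(A)\quad\text{for all }A\in\LA.\]
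This triple determines the measure, which we denote by $\PP(\alpha,\beta,\gamma)$.
\item (Existence). The measure $\PP(\alpha,\beta,\gamma)$ exists if and only if
\[\beta\ge\frac58,\qquad \alpha\le\frac{(\sqrt{24\beta+1}-1)^2-4}{48}-\frac{12\,\gamma^2}{(\sqrt{24\beta+1}-1)^2}.\]
\end{enumerate}
\end{theorem}

Conjugation changes $\gamma$ into $-\gamma$, so the symmetric measures are those with $\gamma=0$. For these, Theorem \ref{thm:main} is \cite[Theorem 1]{Wu15}. That theorem is stated with no symmetry assumption, but its proof uses one when it determines the boundary hitting density \cite[Lemma 11]{Wu15}. The assumption cannot be dropped. For instance, the Loewner curve driven by $\sqrt{8/3}\,B_t+\mu t$ has law $\PP(\frac5{48}-\frac{3}{16}\mu^2,\frac58,-\frac38\mu)$.

Our proofs also apply to restriction with a central charge $c\le1$. Let $\kappa\in(0,4]$ and $b$ be given by
\[c=\frac{(6-\kappa)(3\kappa-8)}{2\kappa},\qquad b=\frac{6-\kappa}{2\kappa}.\]
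Write $m_D(S,T)$ for the Brownian loop measure of the loops in $D$ that meet both $S$ and $T$, and put
\[F_A(K)=\one_{\{K\cap A=\emptyset\}}\exp\Bigl(\frac c2\,m_\U(K,A)\Bigr).\]
We call $\PP$ a \emph{radial $c$-restriction measure} if, for every $A\in\LA$, we have $\chi(A):=\E[F_A(K)]\in(0,\infty)$ and
\begin{equation}\label{eq:def}
\E\bigl[F_A(K)\,G(\Phi_A(K))\bigr]=\chi(A)\,\E[G(K)]\quad\text{for all measurable }G\ge0 .
\end{equation}
For $\beta\ge b$, let $k\ge1$ solve $\beta=k(2k+4-\kappa)/(2\kappa)$, and define
\[\xi_c(\beta,\gamma)=\frac{4k^2-(4-\kappa)^2}{8\kappa}-\frac{\kappa\gamma^2}{2k^2}.\]

\begin{theorem}\label{thm:general}
Let $c\le1$.
\begin{enumerate}
\item (Characterization). Every radial $c$-restriction measure has $\chi=\chi_{\alpha,\beta,\gamma}$ for a unique triple. This triple determines the measure, which we denote by $\PP_c(\alpha,\beta,\gamma)$.
\item (Existence). The measure $\PP_c(\alpha,\beta,\gamma)$ exists if $\beta\ge b$ and $\alpha\le\xi_c(\beta,\gamma)$. Almost surely, the origin is a boundary point of $K$ if $\alpha=\xi_c(\beta,\gamma)$, and an interior point if $\alpha<\xi_c(\beta,\gamma)$.
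\item (Sharpness). If $c\in[0,1]$, it exists for no other triple. If $c<0$, then $\beta\ge b$ is necessary, and $\alpha\le\xi_c(\beta,\gamma)$ is necessary for every measure that gives positive mass to locally connected sets.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} is the case $c=0$, where $\kappa=8/3$ and $k=(\sqrt{24\beta+1}-1)/3$.

Radial $c$-restriction was introduced by Qian \cite{Qia21}, with $\chi=\chi_{\alpha,\beta,0}$ as part of the definition. Qian constructed these measures for $\beta\ge b$ and $\alpha\le\xi_c(\beta,0)$, and conjectured that this range is maximal. The case $\gamma=0$ of Theorem \ref{thm:general} proves the conjecture for $c\in(0,1]$, and for $c<0$ among locally connected sets. Uniqueness for given exponents, and the exact range in the chordal case, are due to Cai and Gao \cite{CG25} for $c\in(0,1]$, to Cai \cite{Cai26} for $c\in[-2,0)$, and to Xie \cite{Xie26} for all $c\le1$. The uniqueness part of Theorem \ref{thm:general} follows from Xie's argument, and we do not claim it as new.

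Rotation exponents of conformally invariant curves were predicted by Duplantier and Binder \cite{DB02}. A spiral parameter appears in the commutation relations of \cite{KWW24}. Huang, Peltola and Wu \cite{HPW25} proved a boundary perturbation formula for multiradial SLE with spiral, whose interior exponent is $\xi_c(\beta,\gamma)$ with integer $k$. To our knowledge, the three-parameter classification, the construction for general $(\alpha,\beta,\gamma)$ and its sharpness are new.

\section{Preliminaries}

\subsection{Hulls}
For $A,B\in\LA$, define $A\cdot B\in\LA$ by $\Phi_{A\cdot B}=\Phi_B\circ\Phi_A$. Each $\chi_{\alpha,\beta,\gamma}$ is multiplicative for this product. Conformal invariance of the loop measure gives
\begin{equation}\label{eq:cocycle}
F_{A\cdot B}(K)=F_A(K)\,F_B(\Phi_A(K)).
\end{equation}
Hence the function $\chi$ of any $c$-restriction measure is multiplicative too.

We write $A_n\to A$ if the $A_n$ avoid a fixed neighborhood of $1$ and $\U\setminus A_n\to\U\setminus A$ in the Carath\'eodory sense, seen from $0$. By Schwarz reflection near $1$, we then have $\Phi_{A_n}^{-1}\to\Phi_A^{-1}$ uniformly on each $K\in\Omega$, and $\chi_{\alpha,\beta,\gamma}(A_n)\to\chi_{\alpha,\beta,\gamma}(A)$.

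A \emph{hull} in the upper half-plane $\HH$ is a compact set $A=\ov{A\cap\HH}$ with $\HH\setminus A$ simply connected. Let $g_A(z)=z+\hcap(A)/z+\cdots$ map $\HH\setminus A$ onto $\HH$, and define $F_A$ using $m_\HH$. The map $T_w(z)=(z-w)/(z-\ov w)$ sends $(\HH,w,\infty)$ to $(\U,0,1)$. If $w\notin A$ and $A'=T_w(A)$, then $\Phi_{A'}=T_{g_A(w)}\circ g_A\circ T_w^{-1}$. Therefore
\begin{equation}\label{eq:dict}
|\Phi_{A'}'(0)|=|g_A'(w)|\frac{\im w}{\im g_A(w)},\qquad
\Phi_{A'}'(1)=\frac{\im g_A(w)}{\im w},\qquad
\Theta(A')=\arg g_A'(w),
\end{equation}
with the branch of $\arg g_A'$ that vanishes at infinity. The last identity holds because its two sides are continuous in $w$, agree modulo $2\pi$, and tend to $0$ as $w\to i\infty$.

\subsection{Brownian loops}
Let $\LL_D$ be the Brownian loop measure in $D$ \cite{LW04}. The loops in $\U$ of diameter at least $\delta>0$ have finite mass. By \cite{Wer08}, a constant multiple $\LL^0$ of the restriction of $\LL_\U$ to loops surrounding the origin satisfies
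\begin{equation}\label{eq:loops}
\LL^0(\ell\cap A\ne\emptyset)=\log|\Phi_A'(0)|,\qquad A\in\LA.
\end{equation}

\begin{lemma}\label{lem:robust}
Let $T$ be compact. Let $T_n$ be connected sets with diameters bounded below, such that $\dist(z,T_n)\to0$ for every $z\in T$. Then almost every loop that meets $T$ meets $T_n$ for all large $n$.
\end{lemma}
\begin{proof}
Root the loop and apply the strong Markov property at its first visit $z$ to $T$. The loop contains arbitrarily small closed curves surrounding $z$. Any sufficiently small one is crossed by $T_n$ for all large $n$.
\end{proof}

Now let $0<c\le1$, and let $D$ be bounded and simply connected. Consider a loop soup in $D$, that is, a Poisson point process with intensity $\frac c2\LL_D$. For $S\subset D$, let $S^D$ be the closure in $D$ of the union of $S$ and the clusters of loops that meet $S$. When $D=\U$, almost surely every cluster is relatively compact, and for each $\delta>0$ only finitely many clusters have diameter larger than $\delta$ \cite[Lemmas 9.4 and 9.7]{SW12}. Consequently, for a conformal map $\psi:D\to\U$,
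\begin{equation}\label{eq:trace}
\ov{\psi(S^D)}\cap\partial\U=\ov{\psi(S)}\cap\partial\U\quad\text{a.s.}
\end{equation}
The next lemma is a form of the cluster argument of \cite{WW13,CG25}.

\begin{lemma}\label{lem:cluster}
Let $S$ and $X$ be disjoint relatively closed subsets of $D$, with $S\cup\partial D$ connected and $D\setminus X$ simply connected. If $\dist(S^{D\setminus X},X)>0$ a.s., then
\[\E\Bigl[\one_{\{\dist(S^D,X)>0\}}\exp\Bigl(\frac c2m_D(S^D,X)\Bigr)\Bigr]=1.\]
\end{lemma}
\begin{proof}
Split the soup into the loops that avoid $X$, which define $S'=S^{D\setminus X}$, and the loops that meet $X$. Given $S'$, no loop of the second kind meets $S'$ with probability $\exp(-\frac c2m_D(S',X))>0$. In that case $S^D=S'$. Otherwise, by Lemma \ref{lem:robust}, such a loop a.s.\ meets $S$ or one of the clusters attached to $S$, and then $S^D$ meets $X$.
\end{proof}

\subsection{One-sided restriction and uniqueness}\label{sec:onesided}
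For $\lambda>0$, let $\rho>-2$ solve $\lambda=(\rho+2)(\rho+6-\kappa)/(4\kappa)$. Take an SLE$_\kappa(\rho)$ in $\HH$ from $0$ to $\infty$ with force point $0^-$. The closed region $B$ between this curve and $(-\infty,0]$ is the \emph{one-sided sample of exponent $\lambda$}, attached to $(-\infty,0]$. For $\lambda=0$ we set $B=(-\infty,0]$. For every hull $A$ with $A\cap\R\subset(0,\infty)$,
\begin{equation}\label{eq:onesided}
\E\bigl[F_A(B)\,G\bigl(g_A(B)-g_A(0)\bigr)\bigr]=g_A'(0)^\lambda\,\E[G(B)];
\end{equation}
see \cite{LSW03,Dub05} and \cite[Section 6.2]{Qia21}. In other domains, one-sided samples are defined by conformal invariance, after a reflection if needed.

For $\lambda=1$ we have $\rho=\kappa-2$, and the curve meets the boundary only at its endpoints. Let $I$ be an open arc of prime ends of a simply connected domain $D$. Let $Q_{x,y}$ be the law of the sample of exponent $1$ attached to $[x,y]\subset I$. Following \cite{Xie26}, define in any half-plane coordinate
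\[\LN_{D,I}=\iint_{x<y\text{ in }I}Q_{x,y}\,\frac{dx\,dy}{(x-y)^2}.\]
For endpoints $x,y$, the factor in \eqref{eq:onesided} is $g'(x)g'(y)(x-y)^2/(g(x)-g(y))^2$. This is the Jacobian of $g$ for the measure $dx\,dy/(x-y)^2$. So if $X$ is relatively closed in $D$, does not accumulate on $I$, and $D\setminus X$ is simply connected, then
\begin{equation}\label{eq:arc}
\one_{\{B\cap X=\emptyset\}}e^{\frac c2m_D(B,X)}\,\LN_{D,I}(dB)=\LN_{D\setminus X,I}(dB).
\end{equation}

\begin{lemma}[Xie]\label{lem:unique}
Let $c\le1$, and let $K$ be a random continuum in $\ov\HH\cup\{\infty\}$ of one of the following types:
\begin{enumerate}
\item[(a)] $T_i(K)\in\Omega$; in this case put $J=\R$.
\item[(b)] $K\cap\R=(-\infty,0]$ and $\HH\setminus K$ is connected; in this case put $J=(0,\infty)$.
\end{enumerate}
Then the law of $K$ is determined by the numbers $\E[F_A(K)]$, where $A$ ranges over the hulls with $A\cap\R\subset J$.
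\end{lemma}
\begin{proof}
For $c=0$ this is the usual $\pi$-system argument. For general $c$ we recall the proof from \cite{Xie26}, to make clear that it covers these two classes.

Let $f_K:\HH\to\HH\setminus K$ be the conformal map that fixes $1$ and sends $(0,\infty)$ onto $J$. Its reflection is univalent on $\C\setminus(-\infty,0]$ and omits $i$ in case (a) and $0$ in case (b). So $f_K'(1)$ is bounded by a constant. For $B$ attached to $[x,y]$ with $x<1<y$, let $e_B$ map $\HH$ onto the interior of $B$, fixing $1$ and sending $(0,\infty)$ onto $(x,y)$. Integrating over such $B$ only, \eqref{eq:arc} and Tonelli's theorem give
\[\int G(e_B)\,e_B'(1)\,\E[F_B(K)]\,d\LN_{\HH,J}=\E\int G(f_K\circ e_B)\,f_K'(1)\,e_B'(1)\,d\LN_{\HH,(0,\infty)}.\]
The measure $e_B'(1)\,d\LN_{\HH,(0,\infty)}$ is finite \cite[Lemma 3.1]{Xie26}. Thus the given numbers determine the law of $f_K\circ e_B$ under the product of this measure and $f_K'(1)\,d\PP$.

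Now \cite[Proposition 2.1]{Xie26} states the following. If $f$ and $e$ are independent random univalent maps of $\U$ fixing $0$, with $0<f'(0)\le M$, $e'(0)>0$ and $e(\U)\subset\U$, then the laws of $e$ and $f\circ e$ determine the law of $f$. We apply this after uniformizing $\C\setminus(-\infty,0]$.
\end{proof}

\begin{corollary}\label{cor:criterion}
If a random $K\in\Omega$ satisfies $\E[F_A(K)]=\chi_{\alpha,\beta,\gamma}(A)$ for all $A\in\LA$, then its law is a radial $c$-restriction measure.
\end{corollary}
\begin{proof}
Weight the law by $F_A(K)/\chi_{\alpha,\beta,\gamma}(A)$. By \eqref{eq:cocycle}, the expectation of $F_B(\Phi_A(K))$ is then $\chi_{\alpha,\beta,\gamma}(B)$ for every $B\in\LA$. Apply Lemma \ref{lem:unique}.
\end{proof}

\subsection{Radial SLE with spiral}
Radial SLE$_\kappa^\mu(\rho)$ from $1$ to $0$ with force point $1^-$ is the Loewner chain $\partial_tg_t=g_t(e^{iW_t}+g_t)/(e^{iW_t}-g_t)$ driven by
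\begin{equation}\label{eq:sde}
dW_t=\sqrt\kappa\,dB_t+\Bigl(\frac\rho2\cot\frac{\theta_t}2+\mu\Bigr)dt,\qquad dV_t=-\cot\frac{\theta_t}2\,dt,\qquad \theta_t=W_t-V_t,
\end{equation}
with $W_0=0$ and $V_0=0^-$. We only need $\kappa\le4$ and $\rho\ge0$. In that case the solution is unique in law and $\theta_t\in(0,2\pi)$ for all $t>0$. The chain is generated by a simple curve in $\U\cup\{1\}$ that converges to $0$; see \cite{MS17} and \cite[Appendix A]{HPW25}.

\section{Characterization}

In this section $\PP$ is a radial $c$-restriction measure. In view of Lemma \ref{lem:unique}, the first part of Theorem \ref{thm:general} reduces to the following statement.

\begin{proposition}\label{prop:char}
There is a unique triple $(\alpha,\beta,\gamma)$ such that $\chi=\chi_{\alpha,\beta,\gamma}$.
\end{proposition}

As in \cite{LSW03,Dub07,Wu15}, the proof compares the two orders in which two small hulls can be removed. We do this in the sense of distributions, so that the only regularity we need is continuity.

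\begin{lemma}\label{lem:cont}
If $A_n\to A$, then $\chi(A_n)\to\chi(A)$.
\end{lemma}
\begin{proof}
Choose $\delta$ such that $B(1,2\delta)$ is disjoint from $A$ and from all $A_n$. Put
\[C=\Phi_A^{-1}\bigl(\ov{B(0,r)}\bigr)\cup\bigl(\ov\U\cap\ov{B(1,\delta)}\bigr),\qquad G(K)=\dist(K,\ov\U\setminus C).\]
Fix $r<1$ so large that $\E[G(\Phi_A^{-1}(K))]>0$. For large $n$, the distance from $C$ to $A_n$ is bounded below, and \eqref{eq:def} gives
\[\chi(A_n)\,\E\bigl[G(\Phi_{A_n}^{-1}(K))\bigr]=\E\bigl[G(K)\,e^{\frac c2m_\U(K,A_n)}\bigr].\]
The expectation on the left converges to the corresponding one for $A$. On the right, only sets $K\subset C$ contribute, and for these $m_\U(K,A_n)$ is uniformly bounded. It remains to check that $m_\U(K,A_n)\to m_\U(K,A)$.

A loop that avoids $A$ is a compact subset of $\U\setminus A$, so it avoids $A_n$ for large $n$. A loop that meets both $K$ and $A$ meets $\partial(\U\setminus A)$. By Lemma \ref{lem:robust} with $T_n=A_n\cup\partial\U$, almost every such loop meets $A_n$ for large $n$. Dominated convergence concludes the proof.
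\end{proof}

For a hull $A$ in $\HH$ and $w\in\HH\setminus A$, set $L(A;w)=\log\chi(T_w(A))$. This function is invariant under the maps $z\mapsto pz+q$ with $p>0$, $q\in\R$. Multiplicativity reads
\begin{equation}\label{eq:additive}
L\bigl(A\cup g_A^{-1}(B);w\bigr)=L(A;w)+L(B;g_A(w)).
\end{equation}

\begin{lemma}\label{lem:rep}
There is a continuous function $\nu:\R\to\R$ with the following property. Put $\Lambda(z)=\nu(-\re z/\im z)/(\im z)^2$. If a simple curve $\eta$ avoiding $w$ has Loewner equation $\partial_tg_t=a_t/(g_t-U_t)$, then
\[L(\eta[0,t];w)=\int_0^t\Lambda\bigl(g_s(w)-U_s\bigr)\,a_s\,ds .\]
\end{lemma}
\begin{proof}
We may assume $w=i$. Let $Y=\im g_t(i)$, $u=(U_t-\re g_t(i))/Y$ and $f=(g_t-\re g_t(i))/Y$. In the time $d\tau=a_t\,dt/Y^2$,
\[\partial_\tau f=\frac{1+f^2}{(1+u^2)(f-u)}.\]
We regard $u$ as a control in this equation. If bounded piecewise continuous controls converge uniformly, then the hulls remain bounded and converge, by continuous dependence for the reverse flow.

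For a constant control $u$ the hulls form a semigroup; they are the perfect curves of \cite{Wu15}. By \eqref{eq:additive} and Lemma \ref{lem:cont}, the value of $L$ at time $\tau$ is $\tau\nu(u)$, with $\nu$ continuous. So $L=\int\nu(u_\tau)\,d\tau$ for step controls. Lemma \ref{lem:cont} extends this formula to continuous controls.
\end{proof}

\begin{lemma}\label{lem:quadratic}
The function $Q(u)=(1+u^2)^2\nu(u)$ is a polynomial of degree at most two.
\end{lemma}
\begin{proof}
Fix real numbers $x<y$. Let $A_s$ and $B_t$ be the vertical slits based at $x$ and $y$ with capacities $s$ and $t$. For $w$ in a compact subset of $\HH$ and small $s,t$, put
\[\Delta(w)=L(A_s\cup B_t;w)-L(A_s;w)-L(B_t;w).\]
Let $h=h_{r,t}$ be the map $g_E$ of the hull $E=g_{A_r}(B_t)$. The curve $r\mapsto g_{B_t}(A_r)$ has driving function $h(x)$ and speed $h'(x)^2$ \cite[Section 5]{LSW03}. By \eqref{eq:additive} and Lemma \ref{lem:rep},
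\[\Delta(w)=\int_0^s\Bigl[h'(x)^2\,\Lambda\bigl(h(g_{A_r}(w))-h(x)\bigr)-\Lambda\bigl(g_{A_r}(w)-x\bigr)\Bigr]dr.\]

The same speed formula, with the slits exchanged, shows that $\hcap(E)=t+o(t)$ as $(r,t)\to0$. Moreover $E$ shrinks to $y$. By \cite[Proposition 3.46]{Law05},
\[h(z)=z+\frac t{z-y}+o(t)\]
locally uniformly in $\C\setminus\{y\}$, and hence with all derivatives. Integrate $\Delta$ against a test function of $w$, and change variables so that $g_{A_r}$ and $h$ act on the test function. As $s,t\to0$, we find that $\Delta/(st)$ converges as a distribution on $\HH$ to
\[\mathcal D_{x,y}=\Bigl(\zeta\,\partial_w+\ov\zeta\,\partial_{\ov w}-\frac2{(x-y)^2}\Bigr)\Lambda(w-x),\qquad \zeta=\frac1{w-y}-\frac1{x-y}.\]
The definition of $\Delta$ is symmetric in the two slits, so $\mathcal D_{x,y}=\mathcal D_{y,x}$.

The coordinates $u=(x-\re w)/\im w$ and $v=(y-\re w)/\im w$ give a diffeomorphism from $\HH$ onto $\{u<v\}$. In these coordinates,
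\[(\im w)^4\,\mathcal D_{x,y}=\frac{(1+u^2)\,\nu'(u)}{(1+v^2)(u-v)}+\frac{2\nu(u)}{1+v^2}-\frac{2\nu(u)}{(u-v)^2}=\frac{(u-v)Q'(u)-2Q(u)}{(1+u^2)(1+v^2)(u-v)^2}.\]
The last denominator is symmetric in $u$ and $v$. Therefore
\[(u-v)Q'(u)-2Q(u)=(v-u)Q'(v)-2Q(v)\]
as distributions on $\{u<v\}$. Applying $\partial_u^2\partial_v$ gives $Q'''=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
By Lemma \ref{lem:quadratic}, there is a unique triple such that
\[Q(u)=2\alpha-2\gamma u-\beta(1+u^2).\]
In the notation of the proof of Lemma \ref{lem:rep}, the Loewner equation gives
\[\partial_\tau\log g_t'(i)=\frac{1-u^2-2iu}{(1+u^2)^2},\qquad \partial_\tau\log Y=-\frac{1+u^2}{(1+u^2)^2}.\]
By \eqref{eq:dict}, the derivative of $\log\chi_{\alpha,\beta,\gamma}$ along the chain is $Q(u)/(1+u^2)^2=\nu(u)$. So $\chi$ and $\chi_{\alpha,\beta,\gamma}$ agree on simple curves, and no other triple has this property.

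A hull bounded by a Jordan arc is the limit of the initial segments of that arc. A general hull $A$ is the limit as $\delta\to0$ of the hulls $A\cup g_A^{-1}([-N,N]\times(0,\delta])$, closed up, with $N$ large and fixed; these are bounded by Jordan arcs. Lemma \ref{lem:cont} now gives $\chi=\chi_{\alpha,\beta,\gamma}$ on all of $\LA$.
\end{proof}

\section{Admissible range of $(\alpha,\beta,\gamma)$}

\subsection{The measures with $\alpha=\xi_c(\beta,\gamma)$}
Fix $\beta\ge b$ and $\gamma\in\R$, and set
\[\alpha=\xi_c(\beta,\gamma),\quad \rho=2k-2,\quad \mu=-\frac{\kappa\gamma}k,\quad \lambda=\frac{\rho(\rho+4-\kappa)}{4\kappa},\quad \wt b=\frac b6+\frac c{12}.\]
Then $\beta=b+\lambda+\rho/\kappa$ and $\alpha-\wt b=\rho/8+\lambda/2-\mu^2/(2\kappa)$. Differentiation shows that
\[Z(x,y)=\Bigl(\sin\frac{x-y}2\Bigr)^{\rho/\kappa}\exp\Bigl(\frac\mu\kappa\Bigl(x+\frac\rho2y\Bigr)\Bigr)\]
satisfies
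\begin{equation}\label{eq:pde}
\frac\kappa2\partial_x^2Z-\cot\Bigl(\frac{x-y}2\Bigr)\partial_yZ+\Bigl(\alpha-\wt b-\frac{\lambda}{2\sin^2((x-y)/2)}\Bigr)Z=0 .
\end{equation}
The drift of $W$ in \eqref{eq:sde} is $\kappa q_t$, where $q_t=\partial_x\log Z(W_t,V_t)$.

Let $\eta$ be a radial SLE$_\kappa^\mu(\rho)$. Fix $A\in\LA$, and let $\tau_A$ be the time at which $\eta$ hits $A$. For $t<\tau_A$, let $h_t:\U\setminus g_t(A)\to\U$ be conformal with $h_t(0)=0$ and $h_t'(0)>0$. Put
\[\phi_t(x)=x+\arg\bigl(h_t(e^{ix})/e^{ix}\bigr),\]
using the branch of $\arg(h_t(z)/z)$ that vanishes at $0$. Write $\wt W_t=\phi_t(W_t)$, $\wt V_t=\phi_t(V_t)$, $\wt\theta_t=\wt W_t-\wt V_t$ and $m_t=m_\U(\eta[0,t],A)$. Define
\[M_t=h_t'(0)^\alpha\,\phi_t'(W_t)^b\,\phi_t'(V_t)^\lambda\,\frac{Z(\wt W_t,\wt V_t)}{Z(W_t,V_t)}\,e^{\frac c2m_t}.\]
Since $\phi_0(0)=-\Theta(A)$ and $\mu(1+\rho/2)/\kappa=-\gamma$, this process extends continuously to $t=0$ with $M_0=\chi_{\alpha,\beta,\gamma}(A)$.

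\begin{lemma}\label{lem:mart}
Let $\widehat\PP$ be the law of $\Phi_A^{-1}(\eta)$, parametrized by capacity in $\U$. On the $\sigma$-field of the curve up to time $t$, it has density $\one_{\{t<\tau_A\}}M_t/M_0$ with respect to the law of $\eta$.
\end{lemma}
\begin{proof}
Let $X_j=\phi_t^{(j)}(W_t)$. The standard formulas for the image of a radial Loewner chain and for the loop mass (see \cite[Section 4.6]{Law05} and \cite{HPW25}) are
\begin{align*}
d\wt W&=X_1\,dW+(\tfrac\kappa2-3)X_2\,dt, & d\wt V&=-X_1^2\cot(\wt\theta/2)\,dt,\\
dX_1&=X_2\,dW+\Bigl((\tfrac\kappa2-\tfrac43)X_3+\frac{X_2^2}{2X_1}+\frac{X_1-X_1^3}6\Bigr)dt, & d\log h_t'(0)&=(X_1^2-1)\,dt,
\end{align*}
and
\[d\log\phi_t'(V_t)=\Bigl(\frac1{2\sin^2(\theta/2)}-\frac{X_1^2}{2\sin^2(\wt\theta/2)}\Bigr)dt,\qquad
dm_t=\Bigl(-\frac{X_3}{3X_1}+\frac{X_2^2}{2X_1^2}+\frac{1-X_1^2}6\Bigr)dt.\]
For $t\ge t_0>0$, they show that $M$ is a constant multiple of $N\wt R/R$, where
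\[N_t=h_t'(0)^{\wt b}X_1^b\,e^{\frac c2m_t},\qquad R_t=Z(W_t,V_t)\exp\int_{t_0}^t\Bigl(\alpha-\wt b-\frac\lambda{2\sin^2(\theta_s/2)}\Bigr)ds,\]
and $\wt R$ is defined like $R$ with $\wt W,\wt V,\wt\theta$ and $X_1^2\,ds$. Put $\wt q=\partial_x\log Z(\wt W,\wt V)$. It\^o's formula and \eqref{eq:pde} give
\[\frac{dN}N=b\frac{X_2}{X_1}\,dW,\qquad \frac{dR}R=q\,dW,\qquad \frac{d\wt R}{\wt R}=\wt q\,d\wt W.\]
Since $\kappa b=3-\kappa/2$, it follows that
\[\frac{dM}M=\sqrt\kappa\,(p-q)\,dB,\qquad p=b\frac{X_2}{X_1}+X_1\wt q .\]
The poles of $p$ and $q$ at $\theta=0$ cancel. So $p-q$ is locally bounded on $[0,\tau_A)$, and the last equation holds from time $0$.

Let $\sigma_n$ be the first time that $\dist(\eta(t),A)\le1/n$ or $\int_0^t(p-q)^2\,ds\ge n$. Weight the law of $\eta$ by $M_{t\wedge\sigma_n}/M_0$. By Girsanov's theorem, up to time $\sigma_n$ we have $dW=\sqrt\kappa\,d\widehat B+\kappa p\,dt$ for a Brownian motion $\widehat B$, and thus
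\[d\wt W=\sqrt\kappa\,X_1\,d\widehat B+\kappa X_1^2\,\wt q\,dt.\]
After the time change $X_1^2\,dt$, the pair $(\wt W,\wt V)$ solves \eqref{eq:sde}, started from $\phi_0(0)$. So the weighted law agrees with $\widehat\PP$ up to time $\sigma_n$. Under both laws $\sigma_n\uparrow\tau_A$, and $\widehat\PP[\tau_A=\infty]=1$. Letting $n\to\infty$ proves the lemma.
\end{proof}

The next statement is deterministic. We regard $0$ as a point of $\eta$.

\begin{lemma}\label{lem:limit}
Let $\eta$ be a simple curve from $1$ to $0$ in $\U\cup\{1\}$ that avoids $A$. Let $\psi:\U\setminus\eta\to\HH$ send $(1^-,0,-1)$ to $(0,\infty,-1)$. Then
\[\lim_{t\to\infty}M_t=e^{\frac c2m_\U(\eta,A)}\,g_{\psi(A)}'(0)^\lambda .\]
\end{lemma}
\begin{proof}
Let $\psi_t:\U\setminus\eta[0,t]\to\HH$ send $(1^-,\eta(t),-1)$ to $(0,\infty,-1)$, and put $w_t=\psi_t(0)$. The map $\psi_t\circ\psi^{-1}$ is real on an interval that increases to $\R$. By reflection, it is univalent on domains that increase to $\C$. It fixes $0$ and $-1$, so by Koebe's distortion theorem it converges locally uniformly to the identity. It omits $w_t$, so $w_t\to\infty$. Also, the hulls $\psi_t(A)$ converge to $\psi(A)$, stay bounded and stay away from $0$. Hence $G_t=g_{\psi_t(A)}$ satisfies $G_t'(0)\to g_{\psi(A)}'(0)$.

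We have $g_t=e^{iW_t}T_{w_t}\circ\psi_t$ and $h_t\circ g_t=e^{i\wt W_t}T_{G_t(w_t)}\circ G_t\circ\psi_t$. Drop the index $t$ and put $r=\im G(w)/\im w$. Then \eqref{eq:dict} and the formula for $T_w$ give
\begin{gather*}
h'(0)=\frac{|G'(w)|}r,\qquad \phi'(W)=r,\qquad \wt W-W=-\arg G'(w),\qquad \phi'(V)=\frac{G'(0)\,r\,|w|^2}{|G(w)-G(0)|^2},\\
\theta=2\pi-2\arg w,\qquad \wt\theta=2\pi-2\arg\bigl(G(w)-G(0)\bigr),\qquad \frac{\sin(\wt\theta/2)}{\sin(\theta/2)}=\frac{r\,|w|}{|G(w)-G(0)|}.
\end{gather*}
Outside a fixed disc, $G(z)-z$ is analytic, real on $\R$, and uniformly $O(1/|z|)$. Since $w\to\infty$, we get $r\to1$, $\log G'(w)\to0$ and $(G(w)-G(0))/w\to1$. Thus $h'(0)$, $\phi'(W)$ and the ratio of the $Z$'s tend to $1$, while $\phi'(V)\to g_{\psi(A)}'(0)$. Finally, $m_t\uparrow m_\U(\eta,A)<\infty$.
\end{proof}

We now add a second boundary curve, as \cite{Wu15,Qia21} do for $\gamma=0$.

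\begin{proposition}\label{prop:extremal}
Let $\eta$ be a radial SLE$_\kappa^\mu(\rho)$ with force point $1^-$. Given $\eta$, let $B$ be a one-sided sample of exponent $\lambda$ in $\U\setminus\eta$, attached to the left side of $\eta$ between $1^-$ and $0$. Then $K=\eta\cup B$ has law $\PP_c(\xi_c(\beta,\gamma),\beta,\gamma)$. Almost surely, $K$ is locally connected and $0\in\partial K$.
\end{proposition}
\begin{proof}
The set $K$ is the filling of the union of at most two curves, which meet $\partial\U$ only at $1$. So $K\in\Omega$ and $K$ is locally connected. The right side of $\eta$ lies on the boundary of $\U\setminus K$, so $0\in\partial K$.

We have $m_\U(K,A)=m_\U(\eta,A)+m_{\U\setminus\eta}(B,A)$. By \eqref{eq:onesided} and Lemma \ref{lem:limit},
\[\E[F_A(K)\mid\eta]=\lim_{t\to\infty}\one_{\{t<\tau_A\}}M_t .\]
Lemma \ref{lem:limit} also applies to $\widehat\PP$-almost every curve. So the density process of Lemma \ref{lem:mart} has a finite limit $\widehat\PP$-almost surely. This means that $\widehat\PP$ is absolutely continuous with respect to the law of $\eta$, and that this limit is its density. Hence $\E[F_A(K)]=M_0=\chi_{\alpha,\beta,\gamma}(A)$, and Corollary \ref{cor:criterion} applies.
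\end{proof}

\subsection{Lowering $\alpha$}
For $c=0$, Wu lowers $\alpha$ by adding loops around the origin. We need a substitute when $c\ne0$. For $c>0$ we also attach clusters, taken from a loop soup in the complement of $K$.

\begin{lemma}\label{lem:lowerpos}
Let $c\in[0,1]$ and $s>0$. If $\PP_c(\alpha,\beta,\gamma)$ exists, then $\PP_c(\alpha-s,\beta,\gamma)$ exists, and its samples a.s.\ contain $0$ in their interior.
\end{lemma}
\begin{proof}
Let $K$ have law $\PP_c(\alpha,\beta,\gamma)$, and put $D=\U\setminus K$. Take an independent Poisson point process of loops with intensity $s\LL^0$, and let $S$ be the part of their union that lies in $D$. There are infinitely many loops, all of them meet $K$, and only finitely many leave any given neighborhood of $0$. Given $K$ and $S$, form $S^D$ from a loop soup in $D$; if $c=0$, let $S^D=S$. Let $K'$ be the filling of $K\cup S^D$. By \eqref{eq:trace}, $S^D$ does not accumulate on $\partial\U\setminus\{1\}$. So $K'\in\Omega$, and $0$ is an interior point of $K'$.

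Let $A\in\LA$, and suppose that $K$ and $S$ avoid $A$. Applying the last observation to $\Phi_A(K)$ and $\Phi_A(S)$ shows that $\dist(S^{D\setminus A},A)>0$ a.s. Moreover $m_\U(K',A)=m_\U(K,A)+m_D(S^D,A)$. Lemma \ref{lem:cluster} therefore gives
\[\E[F_A(K')\mid K,S]=F_A(K)\,\one_{\{S\cap A=\emptyset\}}.\]
By \eqref{eq:loops}, $\E[F_A(K')]=\chi_{\alpha,\beta,\gamma}(A)\,|\Phi_A'(0)|^{-s}$. We conclude by Corollary \ref{cor:criterion}.
\end{proof}

For $c<0$ there is no loop soup. Instead we cover the origin with one sample of the infinite measure $\LN$, and make the total mass finite with a conformally covariant weight. That a power of the conformal radius shifts $\alpha$ is noted in \cite{Xie26}.

\begin{lemma}\label{lem:lowerneg}
The conclusion of Lemma \ref{lem:lowerpos} holds for $c<0$, provided that $\PP_c(\alpha,\beta,\gamma)$ gives positive mass to locally connected sets.
\end{lemma}
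\begin{proof}
If $0$ is an interior point of $K\in\Omega$, let $\varphi_K$ be a conformal map from $\U$ onto the component of the interior of $K$ containing $0$, with $\varphi_K(0)=0$. Put $R(K)=|\varphi_K'(0)|\le1$. Otherwise put $R(K)=0$. Then
\begin{equation}\label{eq:radius}
R(\Phi_A(K))=|\Phi_A'(0)|\,R(K).
\end{equation}
If $\PP[R>0]>0$, the normalized measure $R^s\,d\PP$ has the required properties. So assume that $0\in\partial K$ a.s.

\emph{The construction.} Let $D=\U\setminus K$, and let $I$ be the open arc of prime ends of $D$ complementary to the closure of the arc $\partial\U\setminus\{1\}$. Consider the measure $\Pi=\PP(dK)\,\LN_{D,I}(dB)$, and put $K'=K\cup(B\cap D)\in\Omega$. By \eqref{eq:def} and \eqref{eq:arc}, the image of $F_A(K')\,\Pi$ under $\Phi_A$ is $\chi(A)\,\Pi$.

Fix $\eps>0$. Call an interior point $z$ of $B$ \emph{central} if the harmonic measure from $z$ in $B$ of the SLE curve bounding $B$ lies in $[\eps,1-\eps]$. Define
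\[f(K,B)=\operatorname{Area}\{\zeta:\ |\zeta|\le1/2,\ \varphi_{K'}(\zeta)\text{ is central}\},\]
with $f=0$ if $R(K')=0$. This quantity is invariant under the maps $\Phi_A$. Suppose that $R(K')^sf\,\Pi$ has positive and finite mass. Then, by \eqref{eq:radius}, the law of $K'$ under the normalized measure is $\PP_c(\alpha-s,\beta,\gamma)$, and $R(K')>0$ a.s.

\emph{The mass is positive.} If $K$ is locally connected, the uniformizing map of $D$ extends continuously to the boundary. The endpoints of $I$ are sent to $1$. So the prime ends sent to $0$ form a compact subset of $I$. Whenever $B$ is attached to an arc that contains this subset in its interior, the closure of $D\setminus B$ omits $0$, and thus $R(K')>0$. Since $0\in\partial D$, the open set $\varphi_{K'}(B(0,1/2))$ then meets the interior of $B$. Hence the mass is positive if $\eps$ is small enough.

\emph{The mass is finite.} We first claim that
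\begin{equation}\label{eq:central}
\LN_{D,I}[z\text{ is central}]\le C_\eps<\infty\quad\text{for all }D,\ I,\ z .
\end{equation}
By conformal invariance we may take $D=\U$ and $z=0$, and allow $B$ to be attached to any arc. Let $2\pi-\delta$ be the length of this arc. Then $\delta$ is distributed according to a constant multiple of $d\delta/\sin^2(\delta/2)$. If $0$ is central, then $2\pi-\delta\ge2\pi\eps$, so only small $\delta$ can cause a divergence.

Map the disc to $\HH$ so that the arc goes to $(-\infty,0]$ and $0$ goes to $-e^{-i\delta/2}$. If this point is central, the curve must enter $B(-1,C\delta/\eps)$, where $C$ is an absolute constant. By \cite[Theorem 1.8]{MW17}, an SLE$_\kappa(\rho)$ with force point $0^-$ enters $B(-1,r)$ with probability $r^{(\rho+2)(\rho+4-\kappa/2)/\kappa+o(1)}$. For $\rho=\kappa-2$ the exponent is $2+\kappa/2$. This proves \eqref{eq:central}.

Since $R\le1$, we may assume $s\le2$. Write $R=R(K')$. For $|\zeta|\le1/2$, Koebe's theorem gives $|\varphi_{K'}(\zeta)|\le2R$ and $|\varphi_{K'}'(\zeta)|\ge4R/27$. Therefore
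\[R^sf\le C R^{s-2}\int_{|z|\le2R}\one_{\{z\text{ central}\}}\,d^2z\le C'\int_D|z|^{s-2}\,\one_{\{z\text{ central}\}}\,d^2z .\]
By \eqref{eq:central}, the total mass is at most $C'C_\eps\int_\U|z|^{s-2}\,d^2z<\infty$.
\end{proof}

\begin{corollary}\label{cor:range}
Let $\beta\ge b$. Then $\PP_c(\alpha,\beta,\gamma)$ exists for all $\alpha\le\xi_c(\beta,\gamma)$. For $\alpha>\xi_c(\beta,\gamma)$, it does not exist if $c\in[0,1]$, and it cannot give positive mass to locally connected sets if $c<0$.
\end{corollary}
\begin{proof}
For existence, apply Lemma \ref{lem:lowerpos} or \ref{lem:lowerneg} to the measure of Proposition \ref{prop:extremal}. Suppose that the second assertion fails. The same lemmas with $s=\alpha-\xi_c(\beta,\gamma)$ then produce a sample of $\PP_c(\xi_c(\beta,\gamma),\beta,\gamma)$ with $0$ in its interior. By Lemma \ref{lem:unique}, this contradicts Proposition \ref{prop:extremal}.
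\end{proof}

\subsection{The lower bound on $\beta$}
As in \cite{Wu15}, we send the interior point to the boundary. We then use the left-passage argument of \cite{LSW03}.

\begin{proposition}\label{prop:beta}
If $\PP_c(\alpha,\beta,\gamma)$ exists, then $\beta\ge b$.
\end{proposition}
\begin{proof}
Let $K$ be a sample in $\HH$ with marked points $i$ and $\infty$, and put $K_\eps=\eps K$. The space of continua in $\ov\HH\cup\{\infty\}$ is compact. Let $K_0$ be a subsequential limit in law of $K_\eps$ as $\eps\to0$. It contains $0$ and $\infty$.

In this proof, $A$ denotes a hull with $A\cap\R\subset(0,\infty)$. Write $g_A(i\eps)=x_\eps+i\eps y_\eps$ and $\chi_\eps(A)=\chi(T_{i\eps}(A))$. For small $\eps$, \eqref{eq:def} becomes
\begin{equation}\label{eq:eps}
\E[F_A(K_\eps)\,G(K_\eps)]=\chi_\eps(A)\,\E\bigl[G\bigl(g_A^{-1}(x_\eps+y_\eps K_\eps)\bigr)\bigr].
\end{equation}
We have $x_\eps\to g_A(0)$ and $y_\eps\to g_A'(0)$. Since $\arg g_A'$ vanishes on $(-\infty,0]$, \eqref{eq:dict} gives $\chi_\eps(A)\to g_A'(0)^\beta$.

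\emph{Step 1: $\beta\ge0$ and $K_0\cap\R=\{0\}$.} If $c\le0$, put $\widehat A=A$. If $c>0$, let $\widehat A$ be the hull obtained by filling $A^\HH$, formed from an independent loop soup. By \eqref{eq:trace}, it is a hull with $\widehat A\cap\R\subset(0,\infty)$. In both cases,
\[\PP[K_\eps\cap A=\emptyset]\ge\E[F_{\widehat A}(K_\eps)]=\E\bigl[\chi_\eps(\widehat A);\ i\eps\notin\widehat A\bigr].\]
For $c\le0$ this is clear. For $c>0$ it is an equality, due to Cai and Gao \cite{CG25} when $\gamma=0$. Indeed, given $K_\eps$ avoiding $A$, apply Lemma \ref{lem:cluster} with $S=A$ and $X=K_\eps$; its hypothesis holds by \eqref{eq:trace}. Fatou's lemma now gives
\[\liminf_{\eps\to0}\PP[K_\eps\cap A=\emptyset]\ge\E\bigl[g_{\widehat A}'(0)^\beta\bigr].\]
Since $g_{\widehat A}'(0)<1$ for nonempty $A$, we get $\beta\ge0$. Take $A=[1/N,N]\times[0,\delta]$ and let $\delta\to0$. Then $\widehat A$ shrinks to $[1/N,N]$, and the right side tends to $1$. So $K_0$ a.s.\ avoids $(1/N,N)$. The mirror image of $K$ has exponents $(\alpha,\beta,-\gamma)$, so the same holds on the negative axis.

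\emph{Step 2: $\E[F_A(K_0)]=g_A'(0)^\beta$.} Let $G$ be bounded and continuous, and zero on the continua that come within a fixed distance of $A$. By Lemma \ref{lem:robust}, $F_AG$ is bounded and continuous. By Step 1, $g_A^{-1}$ is continuous in a neighborhood of $g_A(0)+g_A'(0)K_0$. So we may let $\eps\to0$ in \eqref{eq:eps}. Letting $G$ increase to the indicator of avoiding $A$ gives the claim.

\emph{Step 3: left passage.} Let $D_+$ and $D_-$ be the components of $\HH\setminus K_0$ adjacent to the positive and the negative axis. They are disjoint. The quantity $F_A(K_0)$ is unchanged if $K_0$ is replaced by the complement of $D_+\cup(0,\infty)$. By Step 2, \eqref{eq:onesided} and Lemma \ref{lem:unique}(b), $D_+$ has the law of the complement of the one-sided sample of exponent $\beta$.

Suppose that $\beta<b$. If $\beta=0$, then $D_+=\HH$. Otherwise $D_+$ is the domain to the right of an SLE$_\kappa(\rho)$ with force point $0^-$ and $-2<\rho<0$. Let $p(z)$ be the probability that $z$ lies to the right of an ordinary SLE$_\kappa$. By \cite{Sch01}, $p$ is smooth and depends only on $\arg z$. It has positive derivative in $\re z$, and tends to $1$ and $0$ as $\arg z$ tends to $0$ and $\pi$. The driving function $W$ of SLE$_\kappa(\rho)$ has a negative drift. So $p(g_t(i)-W_t)$ is a bounded submartingale with positive drift. It starts at $1/2$ and converges to $\one_{\{i\in D_+\}}$.

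In both cases $\PP[i\in D_+]>1/2$. The same argument gives $\PP[i\in D_-]>1/2$, which is impossible.
\end{proof}

Together with Propositions \ref{prop:char} and \ref{prop:extremal}, Lemmas \ref{lem:unique}, \ref{lem:lowerpos} and \ref{lem:lowerneg}, and Corollary \ref{cor:range}, this proves Theorem \ref{thm:general}, and hence Theorem \ref{thm:main}.

\subsection{Concluding remarks}
One case is left open. For $c<0$ and $\alpha>\xi_c(\beta,\gamma)$, we have not excluded a measure carried entirely by sets that are not locally connected. Local connectedness is used only in Lemma \ref{lem:lowerneg}, to ensure that a single arc with endpoints on $K$ can cover the origin. We expect that no such measure exists.

\end{document}
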